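\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\lmb}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\bl}{\bar\ell}
\newcommand{\bu}{\bar u}
\newcommand{\bw}{\bar w}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
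\newcommand{\calK}{\mathcal K}
\newcommand{\calP}{\mathcal P}
\newcommand{\calV}{\mathcal V}

\begin{document}

\title[Euler--Korteweg with vacuum]{On the Cauchy problem for the Euler--Korteweg system with vacuum: generic nonexistence of classical solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euler--Korteweg system is locally well-posed when the density is bounded away from zero. We show that this hypothesis cannot be dropped, in any dimension. For generic $C^\infty$ data with vacuum there is no classical solution on any time interval, and not even a finite energy weak solution with Lipschitz velocity. The vacuum may be a single point, the exterior of a ball, or spatial infinity, and the fluid may start from rest.

The result covers the classical constant capillarity and every power law $K(\rho)=\rho^{\alpha}$ with $\alpha>-1$, for pressure laws that keep the system smooth at vacuum. It extends to viscous fluids when capillarity dominates viscosity at low density. The proof tests a weak solution against a wave packet that falls into a vacuum point at a rate proportional to its frequency.
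\end{abstract}

\maketitle

\section{Introduction}

In Korteweg's theory of capillarity, a compressible fluid carries the energy density $\frac12K(\rho)|\nb\rho|^2$ in addition to its kinetic and internal energies. The equations of motion on $M=\T^d$ or $\R^d$, $d\ge1$, are
\begin{equation}\label{eq:K}\tag{K}
\left\{
\begin{aligned}
&\rd_t\rho+\dv(\rho u)=0,\\
&\rd_t(\rho u)+\dv(\rho u\otimes u)+\rho\nb g
=\rho\nb\Big(K\Delta\rho+\frac12\frac{dK}{d\rho}|\nb\rho|^2\Big)+\dv(\rho\nu\,\DD u).
\end{aligned}
\right.
\end{equation}
Here $\rho\ge0$ is the density, $u$ is the velocity and $\DD u$ is its symmetric gradient. The capillarity $K>0$, the kinematic viscosity $\nu\ge0$ and the enthalpy $g$ are given functions of $\rho$, and $\rho\nb g$ is the pressure gradient. Our main concern is the case $\nu=0$, the \emph{Euler--Korteweg system}. The classical choice is a constant $K$; with $g=\rho$ it gives the shallow water equations with surface tension. The choice $K=1/(4\rho)$ gives quantum hydrodynamics.

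When $\inf\rho>0$, local wellposedness of the Euler--Korteweg system was proved by Benzoni-Gavage--Danchin--Descombes \cite{BDD}. That hypothesis excludes a drop, a water layer with a dry point, and every fluid of finite mass in $\R^d$. In two neighboring models vacuum can be handled by a change of unknown. Without capillarity, Makino--Ukai--Kawashima \cite{MUK} obtained classical solutions whenever the velocity and a suitable power of the density are smooth. In the quantum case, the Madelung transform leads to a semilinear Schr\"odinger equation \cite{AM}. For constant $K$, on the other hand, the general existence results that allow vacuum concern weak or generalized solutions. To our knowledge it has been open whether smooth data with vacuum give rise to a classical solution, even for a short time.

We show that in general they do not. The capillary term makes \eqref{eq:K} a quasilinear Schr\"odinger system whose dispersion degenerates at vacuum. We exploit this with the method of testing by degenerating wave packets, which Jeong--Oh \cite{JO1} introduced for the Hall and electron magnetohydrodynamic equations. The central result is Theorem~\ref{thm:growth}. It implies that the Lipschitz bounds of the local theory break down near every datum with vacuum that is smooth in the variables of \cite{BDD} (Theorem~\ref{thm:unbdd}), and that generic such data have no solution with Lipschitz velocity (Theorem~\ref{thm:nonex}).

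\subsection{Basic properties of \eqref{eq:K}}

\subsubsection*{A smooth form of the system}
Following \cite{BDD}, we introduce
\[
\ell=\int_0^\rho\sqrt{K(\tau)/\tau}\,d\tau,\qquad a=\sqrt{\rho K(\rho)}.
\]
We assume throughout that
\begin{equation}\label{eq:H}\tag{H}
\begin{gathered}
\rho\mapsto\ell\text{ is a bijection of }[0,\infty),\qquad a,g,\nu\text{ are }C^\infty\text{ functions of }\ell\in[0,\infty),\\
a(0)=0,\qquad \beta:=a'(0)>0,\qquad \nu(0)=\nu'(0)=0.
\end{gathered}
\end{equation}
From now on $a,g,\nu$ are regarded as functions of $\ell$, and primes on them denote $\ell$-derivatives. Since $d\rho/d\ell=\rho/a$, we have $\rho\simeq\ell^{1/\beta}$ for bounded $\ell$. Where $\rho>0$, the system \eqref{eq:K} reads
\begin{equation}\label{eq:lu}
\left\{
\begin{aligned}
&\rd_t\ell+u\cdot\nb\ell+a\dv u=0,\\
&\rd_tu+u\cdot\nb u+\nb g=\nb\big(a\Delta\ell+\tfrac12|\nb\ell|^2\big)+\nu\dv\DD u+(\nu'+\nu/a)(\DD u)\nb\ell.
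\end{aligned}
\right.
\end{equation}
All coefficients are smooth up to $\ell=0$, so $\ell$ plays the role of the variable in \cite{MUK}. The main examples, with $\nu=0$, are the following.
\begin{itemize}
\item $K$ and $g$ are smooth functions of $\rho\in[0,\infty)$ and $\inf K>0$. Then $\beta=\frac12$, and $\ell$ is smooth exactly when $\sqrt\rho$ is.
\item $K=\rho^{2\beta-1}$ for any $\beta>0$, and the pressure is zero or $\rho^{1+j\beta}$ with $j\in\N$. Then $a=\beta\ell=\rho^\beta$. The excluded endpoint $\beta=0$ is the quantum case.
\end{itemize}

We call $(\ell_0,u_0)$ \emph{admissible} if $\ell_0,u_0\in C_b^\infty(M)$, $\ell_0\ge0$, and the mass $\int\rho_0$ is finite. A \emph{nondegenerate vacuum point} is a zero of $\ell_0$ at which $\nb^2\ell_0$ is positive definite.

\subsubsection*{Energy and the notion of a solution}
Let $\Psi(\rho)=\int_0^\rho\sqrt K$. For a bounded density with $\nb\Psi(\rho)\in L^2$, put $w=\rho^{-1/2}\nb\Psi(\rho)$ on $\{\rho>0\}$ and $w=0$ elsewhere. Thus $w=\nb\ell$ where $\rho$ is smooth and positive, and the capillary energy is $\frac12\int\rho|w|^2$. For a vector field $V$, define
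\begin{equation}\label{eq:S}
S[V]_i=w_j\rd_iV_j+a'(\ell)w_i\dv V+a(\ell)\rd_i\dv V.
\end{equation}
The capillary force equals $\rho S[w]$, and $S$ is symmetric in $L^2(\rho\,dx)$; see \eqref{eq:sym}. Writing $D_t=\rd_t+u\cdot\nb$, we arrive at the following form of the usual weak formulation.

\begin{definition}\label{def:sol}
A \emph{Lipschitz solution} on $[0,T_*]$ with admissible data $(\ell_0,u_0)$ is a pair $(\rho,u)$ with
\[
0\le\rho\in C_tL^1\cap L^\infty_{t,x},\qquad \nb\Psi(\rho)\in L^\infty_tL^2,\qquad u\in L^\infty_tW^{1,\infty},\qquad \rho(0)=\rho_0,
\]
that solves the continuity equation in distributions and satisfies, for every $V\in C_b^\infty([0,T_*]\times M)$ and almost every $t$,
\begin{align}
\Big[\int\rho u\cdot V\Big]_0^t&=\int_0^t\!\!\int\rho\big(u\cdot D_tV+w\cdot S[V]-g'w\cdot V-\nu\,\DD u:\DD V\big),\label{eq:mom}\\
\Big[\frac12\int\rho(|u|^2+|w|^2)\Big]_0^t&\le-\int_0^t\!\!\int\rho\big(g'w\cdot u+\nu|\DD u|^2\big).\label{eq:en}
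\end{align}
The values at time $0$ are those given by the data.
\end{definition}

The integral $\int\rho g'w\cdot u$ is the time derivative of the internal energy, so \eqref{eq:en} is the standard energy inequality. By a cutoff argument, it is enough to require \eqref{eq:mom} for compactly supported $V$. Classical solutions of \eqref{eq:lu} with bounded derivatives and finite mass are Lipschitz solutions. In the first example above, so are classical solutions in the variables $(\rho,u)$ with bounded derivatives and enough decay. No equation is imposed on $u$ inside the vacuum, and uniqueness is never assumed.

\subsection{Nonlinear illposedness results}

Near a nondegenerate vacuum point, an arbitrarily small and smooth change of the density alone, or of the velocity alone, forces a large velocity gradient in an arbitrarily short time.

\begin{maintheorem}[Growth of the velocity gradient]\label{thm:growth}
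Assume \eqref{eq:H}. Let $(\bl_0,\bu_0)$ be admissible, with a nondegenerate vacuum point $x_0$. Given $k,n\in\N$ and $\delta>0$, there exist $\delta_0>0$ and real functions $\varphi_0,\sigma_0\in C_c^\infty(B(x_0,\delta)\setminus\{x_0\})$ with
\[
\nrm{\varphi_0}_{C^k}+\nrm{\sigma_0}_{C^k}\le\delta,\qquad \bl_0+\sigma_0\ge0,
\]
that have the following property. Let $(\ell_0,u_0)$ be admissible, of mass at most $n$, and within $C^1$-distance $\delta_0$ of either
\[
(\bl_0+\sigma_0,\ \bu_0)\qquad\text{or}\qquad(\bl_0,\ \bu_0+\nb\varphi_0).
\]
Then every Lipschitz solution on $[0,\delta]$ with data $(\ell_0,u_0)$ satisfies $\nrm{\nb u}_{L^\infty_{t,x}}>n$.
\end{maintheorem}

The first consequence involves only strictly positive densities. It shows that no local theory can give a time of existence and a Lipschitz bound that are both independent of $\inf\rho_0$, however many derivatives of the data are used.

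\begin{maintheorem}[Unboundedness of the solution map]\label{thm:unbdd}
Assume \eqref{eq:H}. Let $(\ell_0,u_0)$ be any admissible data on $\T^d$ with $\min\ell_0=0$. There are strictly positive $\ell_0^{(n)}\to\ell_0$ in $C^\infty(\T^d)$ such that every Lipschitz solution on $[0,1/n]$ with data $(\ell_0^{(n)},u_0)$ satisfies $\nrm{\nb u}_{L^\infty_{t,x}}>n$.
\end{maintheorem}

The second consequence answers the existence question. Each space below is a closed subset of a Fr\'echet space, and \emph{generic} means outside a meager subset.

\begin{maintheorem}[Generic nonexistence]\label{thm:nonex}
Assume \eqref{eq:H}. In each of the following cases there is no Lipschitz solution with data $(\ell_0,u_0)$ on $[0,T_*]$, for any $T_*>0$.
\begin{enumerate}
\item The velocity $u_0\in C_b^\infty$ is arbitrary, and $\ell_0$ is generic in one of the spaces
\begin{enumerate}
\item[(a)] $\{\ell_0\in C^\infty(\T^d):\min\ell_0=0\}$;
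\item[(b)] $\{\ell_0\in C^\infty(\R^d):\ell_0\ge0,\ \operatorname{supp}\ell_0\subseteq\overline{B(0,1)}\}$;
\item[(c)] $\{\ell_0\in\mathcal S(\R^d):\ell_0\ge0\}$.
\end{enumerate}
\item The function $0\le\ell_0\in C_b^\infty$ is arbitrary with finite mass and a nondegenerate vacuum point, and $u_0$ is generic in $C^\infty(\T^d;\R^d)$, resp.\ $\mathcal S(\R^d;\R^d)$, or in the subspace of curl-free fields.
\end{enumerate}
\end{maintheorem}

A generic element of (b) is positive in the open ball, and a generic element of (c) is positive everywhere, since positivity on each compact subset is an open and dense condition. Hence Theorem~\ref{thm:nonex} contains the following statement about the classical model.

\begin{maincorollary}[Constant capillarity]
Let $K$ be constant, $\nu=0$, and let $g$ be a smooth function of $\rho\ge0$. There are densities $\rho_0$, with $\sqrt{\rho_0}$ arbitrarily close to $0$ in $\mathcal S(\R^d)$, for which the Euler--Korteweg system with $u_0=0$ has no Lipschitz solution on any time interval. One may take $\rho_0$ compactly supported, or strictly positive on $\R^d$.
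\end{maincorollary}

\begin{remark}
The word generic cannot be omitted under \eqref{eq:H}. If $a=\beta\ell$ and $g=(\beta+1)\ell-(\beta+\frac12)\ell^2$, then $(\ell,u)=(1-\cos x,0)$ is a stationary solution on $\T$.
\end{remark}

\subsection{Main ideas}

\subsubsection*{The mechanism at the level of bicharacteristics}
Perturb a solution $(\bl,\bu)$ by $(\sigma,\nb\varphi)$. To leading order, $f=\varphi+i\sigma$ solves $Pf=0$, where
\begin{equation}\label{eq:P}
P=\rd_t+\bu\cdot\nb+i\big(a(\bl)\Delta+\nb\bl\cdot\nb\big).
\end{equation}
Near a nondegenerate vacuum point the dispersion relation is comparable to $|x|^2|\xi|^2$. An incoming ray with $|x||\xi|=\lmb$ approaches the point like $r(t)=r(0)e^{-c\lmb t}$. A packet following this ray keeps its energy $\int\rho|\nb f|^2$, while its wavelength, its volume and the surrounding density all shrink. In a time $O(\lmb^{-1}\log\lmb)$, its velocity gradient gains any prescribed power of $\lmb$.

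\subsubsection*{Construction of degenerating wave packets}
On such a short time interval, a Taylor polynomial in $t$ is an adequate background, so no stationary or exact solution is needed. We launch the packet at distance $\lmb^{-2}$ from the vacuum point, where only the Hessian of $\bl$ and the gradient of $\bu$ matter. The Hessian is in general anisotropic. We send a Gaussian beam along an eigenvector of its smallest eigenvalue, because the transverse motion is then confined by a harmonic oscillator.

\subsubsection*{Generalized energy identity and testing}
As in \cite{JO1}, we show that the energy pairing of the packet with the actual perturbation is almost conserved. Two further points arise. First, the weight in the energy is the unknown density, so the energy bound is of no use until we know where that density vanishes. We locate the vacuum by comparing particle trajectories. Second, we keep all derivatives on the packet, so that the nonlinear terms are controlled by the relative energy and one weighted $L^2$ bound. This is why a Lipschitz bound on $u$ suffices. Finally, a time average reduces the capillary part of the pairing to an integral of $\dv u$. A bounded $\dv u$ is incompatible with a large pairing once the packet has degenerated.

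\subsection{Discussions}

\subsubsection*{Earlier work on Korteweg fluids}
For positive densities, see \cite{BMM} for irrotational periodic flows, \cite{AH} for small global solutions, and \cite{KTY} for recent lifespan bounds. Donatelli--Feireisl--Marcati \cite{DFM} constructed infinitely many weak solutions by convex integration, allowing vacuum. Their illposedness is nonuniqueness in a weak class, and it leaves the existence of classical solutions undecided. Dissipative and energy-variational solutions are constructed in \cite{BGL,ELS}. Relative energy methods for \eqref{eq:K} are due to \cite{GLT,BGL}. The symmetric form \eqref{eq:sym} and the relative energy in the variables $(u,w)$ are those of \cite{BGL}; we derive the version that we need.

\subsubsection*{Illposedness for degenerate dispersive equations}
The overall scheme, consisting of degenerating wave packets, a bilinear energy identity and a duality argument, is due to Jeong--Oh \cite{JO1}, who drew on Ifrim--Tataru \cite{IT}. It was extended to singular active scalar equations in \cite{CJO}. The closest earlier result is \cite{JO2}, which proves nonexistence in high regularity spaces for one-dimensional degenerate Schr\"odinger and KdV-type equations; see also \cite{CG,ASWY}. In \cite{JO1}, the nonlinearity is handled by interpolation with an assumed higher order bound on the solution. Here we assume nothing about derivatives of the density beyond finite energy. The Gaussian beam ansatz is classical \cite{Ral}, as is the use of Baire's theorem to pass from unboundedness to nonexistence.

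\subsubsection*{The role of viscosity}
The tame capillarity condition of Germain--LeFloch \cite{GL} reads $a\lesssim\nu$ in our notation. For smooth $\nu\ge0$, the requirement $\nu(0)=\nu'(0)=0$ says exactly that this condition fails at vacuum. If it holds, viscosity damps our packet before the packet has moved, and the argument does not apply.

\subsubsection*{Cases not covered}
We do not treat pressure laws for which $g$ is not smooth in $\ell$, such as the isothermal one. We also make no claim about steeper vacuum, where $\ell_0$ is not smooth; for constant $K$ this includes densities vanishing to first or second order. Nor do our results exclude wellposedness in weighted spaces adapted to one particular profile, as obtained for a degenerate Schr\"odinger model in \cite{HGM}.

\subsection{Notation and conventions}
Repeated indices in vector identities are summed. We write $\nrm F^2=\int\rho|F|^2\,dx$, where $\rho$ is always the density of the \emph{actual} solution. Identities and inequalities involving $\frac d{dt}$ are meant in integrated form, for almost every time. Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on the coefficients of \eqref{eq:K}, the background, $k$, $n$ and an upper bound for $\ell_0$. They never depend on $\lmb$. The symbol $o(\cdot)$ refers to $\lmb\to\infty$.

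\subsection{Organization of the paper}
\begin{itemize}
\item {\bf Section~\ref{sec:energy}} contains the background solution and the energy identities.
\item {\bf Section~\ref{sec:wp}} contains the construction of the wave packets.
\item {\bf Section~\ref{sec:proof}} combines the two to prove Theorems~\ref{thm:growth}--\ref{thm:nonex}.
\end{itemize}

\section{The perturbation equations and energy identities}\label{sec:energy}

In this section $(\rho,u)$ is a Lipschitz solution with $\nrm{\nb u}_{L^\infty}\le n$ and mass at most $n$, and $t\le1$.

\subsection{Consequences of the continuity equation}
Let $X(t,y)$ be the flow of $u$. By the standard theory of transport by Lipschitz fields, $\rho(t)$ is the push-forward of $\rho_0$ by $X(t,\cdot)$, and $D_t\rho=-\rho\dv u$ along almost every trajectory. In particular, $\ell$ is bounded and
\begin{equation}\label{eq:transport}
D_t\ell=-a(\ell)\dv u,\qquad \ell(t,X(t,y))\simeq\ell_0(y),\qquad \ddt\int\rho Z=\int\rho D_tZ
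\end{equation}
for every bounded $C^1$ function $Z$ of $(t,x,\ell)$ with bounded derivatives.

We use the following chain rule. If $\Phi\in C^1([0,\infty))$, $\Phi(0)=0$ and $|\Phi'(\ell)|\lesssim\rho$, then $\Phi(\ell)\in W^{1,1}(M)$ and $\nb\Phi(\ell)=\Phi'(\ell)w$. Indeed $d\Psi/d\ell=\sqrt\rho$, so $\Phi$ is a $C^1$ function of $\Psi$. This applies to $\rho a$, $\rho a\ell$, $\rho\nu$ and $\mu:=\int_0^\ell\rho\,d\ell$, and it gives
\[
\nb\mu=\rho w,\qquad \nb(\rho a)=\rho(1+a')w.
\]
Consequently $\rho S[V]_i=\rd_j(\mu\rd_iV_j)+\rd_i((\rho a-\mu)\dv V)$, and
\begin{equation}\label{eq:sym}
\int\rho\tilde V\cdot S[V]=-\int\big(\mu\,\rd_iV_j\,\rd_j\tilde V_i+(\rho a-\mu)\dv V\dv\tilde V\big)=\int\rho V\cdot S[\tilde V]
\end{equation}
for $V,\tilde V\in C_b^\infty$. Likewise, the viscous operator $\calV[V]=\nu\dv\DD V+(\nu'+\nu/a)(\DD V)w$ satisfies
\begin{equation}\label{eq:visc}
\int\rho\tilde V\cdot\calV[V]=-\int\rho\nu\,\DD V:\DD\tilde V\qquad(V\in C_b^\infty,\ \tilde V\in W^{1,\infty}).
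\end{equation}

Since $d\mu/d\rho=a$, we have $\rd_t\mu+\dv(\mu u)+(\rho a-\mu)\dv u=0$. Test this equation against $-\dv V$ and integrate the last term by parts. The result is
\begin{equation}\label{eq:w}
\ddt\int\rho w\cdot V=\int\rho\big(w\cdot\rd_tV-a'(u\cdot w)\dv V-a\,u\cdot\nb\dv V\big)=\int\rho\big(w\cdot D_tV-u\cdot S[V]\big).
\end{equation}

\subsection{An approximate background solution}

\begin{lemma}\label{lem:bg}
Let $(\bl_0,\bu_0)$ be admissible with $\bl_0(0)=0$, and let $J\in\N$. There are $t_0>0$ and $(\bl,\bu)\in C_b^\infty([0,t_0]\times M)$ with these initial values such that $\bl\ge0$, the first equation in \eqref{eq:lu} holds exactly, and the second holds with an added error $e$ satisfying $|e|\lesssim t^J$. If $\bar X$ is the flow of $\bu$ and $x_*(t)=\bar X(t,0)$, then $\bl$ and $\nb\bl$ vanish at $(t,x_*(t))$.
\end{lemma}

\begin{proof}
The system \eqref{eq:lu} recursively determines a formal power series solution in $t$, with coefficients in $C_b^\infty$. Let $\bu$ be its velocity component truncated at degree $J$. Define $\bl$ by solving the first equation of \eqref{eq:lu} along the trajectories of $\bu$. Since $a(0)=0$, the function $\bl$ stays nonnegative and vanishes at $x_*(t)$, which is therefore a minimum. By induction, the Taylor coefficients of $\bl$ at $t=0$ agree with the formal ones up to degree $J$. Hence $e=O(t^J)$.
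\end{proof}

We write $\bw=\nb\bl$ and $\bar D_t=\rd_t+\bu\cdot\nb$. Let $\bar S,\bar\calV$ be the operators $S,\calV$ with $(\ell,w)$ replaced by $(\bl,\bw)$. Then
\begin{equation}\label{eq:bg}
\bar D_t\bu=\bar S[\bw]+\bar\calV[\bu]-g'(\bl)\bw+e,\qquad \bar D_t\bw=-\bar S[\bu].
\end{equation}

\subsection{The perturbation equations}
For $t\le t_0$, set
\[
v=u-\bu,\qquad h=\ell-\bl,\qquad\omega=w-\bw,\qquad \calE=\nrm v^2+\nrm\omega^2+\nrm h^2.
\]
The coefficients of $S$ and $\calV$ are smooth in $\ell$ and affine in $w$. Therefore
\begin{equation}\label{eq:diff}
|(S-\bar S)[V]|+|(\calV-\bar\calV)[V]|\lesssim(|\omega|+|h|)|\nb V|+|h||\nb^2V|.
\end{equation}
Define $F_1,F_2$ by
\begin{equation}\label{eq:F}
D_t\bu=S[\bw]+\calV[\bu]-g'(\ell)w-F_1,\qquad D_t\bw=-S[\bu]-F_2.
\end{equation}
Since $D_t=\bar D_t+v\cdot\nb$, it follows from \eqref{eq:bg} and \eqref{eq:diff} that
\begin{equation}\label{eq:Fbd}
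|F_1|+|F_2|\lesssim|v|+|\omega|+|h|+t^J.
\end{equation}
Compute $\frac d{dt}\int\rho\bu\cdot V$ and $\frac d{dt}\int\rho\bw\cdot V$ by \eqref{eq:transport} and \eqref{eq:F}, and subtract them from \eqref{eq:mom} and \eqref{eq:w}. Using \eqref{eq:sym} and \eqref{eq:visc}, we obtain
\begin{align}
\ddt\int\rho v\cdot V&=\int\rho\big(v\cdot D_tV+\omega\cdot S[V]-\nu\,\DD v:\DD V+F_1\cdot V\big),\label{eq:v}\\
\ddt\int\rho\omega\cdot V&=\int\rho\big(\omega\cdot D_tV-v\cdot S[V]+F_2\cdot V\big).\label{eq:omega}
\end{align}
Finally,
\begin{equation}\label{eq:h}
D_th=-a(\ell)\dv v-(a(\ell)-a(\bl))\dv\bu-v\cdot\bw.
\end{equation}

\subsection{Energy identities}

\begin{lemma}[Weighted bound for $h$]\label{lem:h}
Let $m\in C_b^\infty$ be positive, and suppose that
\begin{equation}\label{eq:m}
m(\ell+\bl+|\bw|^2)\lesssim1,\qquad|\nb m|\lesssim m^{3/2},\qquad|\bar D_tm|\lesssim m.
\end{equation}
Then $\frac d{dt}\nrm{m^{1/2}h}^2\lesssim\nrm v^2+\nrm\omega^2+\nrm{m^{1/2}h}^2$.
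\end{lemma}

\begin{proof}
Apply \eqref{eq:transport} to $Z=mh^2$, insert \eqref{eq:h}, and integrate the term with $\dv v$ by parts. This gives
\begin{align*}
\ddt\int\rho mh^2={}&\int\rho\Big(h^2(\bar D_tm+v\cdot\nb m)-2mh(a(\ell)-a(\bl))\dv\bu-2mh\,v\cdot\bw\Big)\\
&+2\int\rho\,v\cdot\Big((1+a')mh(\bw+\omega)+ah\nb m+am\omega\Big).
\end{align*}
By \eqref{eq:m} we have $m|h|+ma\lesssim1$. Hence each integrand is $O(\rho(|v|^2+|\omega|^2+mh^2))$.
\end{proof}

\begin{proposition}[Relative energy inequality]\label{prop:rel}
For almost every $t$,
\[
\calE(t)+\int_0^t\nrm{\nu^{1/2}\DD v}^2\lesssim\calE(0)+t^{2J}.
\]
\end{proposition}

\begin{proof}
Write
\[
\tfrac12(|v|^2+|\omega|^2)=\tfrac12(|u|^2+|w|^2)-(v\cdot\bu+\omega\cdot\bw)-\tfrac12(|\bu|^2+|\bw|^2).
\]
Use \eqref{eq:en} for the first term, \eqref{eq:v} and \eqref{eq:omega} for the second, and \eqref{eq:transport} for the third. After substituting \eqref{eq:F}, we find
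\begin{align*}
\frac12\ddt\big(\nrm v^2+\nrm\omega^2\big)\le{}&\int\rho(F_1\cdot v+F_2\cdot\omega)+\int\rho\big(\bw\cdot S[\bu]-\bu\cdot S[\bw]\big)\\
&-\int\rho\big(\nu|\DD u|^2+u\cdot\calV[\bu]-\nu\,\DD v:\DD\bu\big).
\end{align*}
The second integral vanishes by \eqref{eq:sym}. The third equals $\nrm{\nu^{1/2}\DD v}^2$ by \eqref{eq:visc}. We conclude by \eqref{eq:Fbd}, Lemma~\ref{lem:h} with $m=1$, and Gronwall's inequality.
\end{proof}

\begin{proposition}[Generalized energy identity]\label{prop:gei}
Let $f=\varphi+i\sigma$ be smooth and compactly supported in $x$, let $P$ be given by \eqref{eq:P}, and set
\[
\calP(t)=\int\rho(v\cdot\nb\varphi+\omega\cdot\nb\sigma).
\]
Then $\frac d{dt}\calP=\int\rho(v\cdot\nb\operatorname{Re}Pf+\omega\cdot\nb\operatorname{Im}Pf)+\mathcal R$, where
\[
|\mathcal R|\lesssim(\calE^{1/2}+t^J)\nrm{\nb f}+\calE\nrm{\nb^2f}_{L^\infty}+\calE^{1/2}\nrm{h\nb^3f}+\nrm{\nu^{1/2}\DD v}\,\nrm{\nu^{1/2}\nb^2f}.
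\]
\end{proposition}

\begin{proof}
Take $V=\nb\varphi$ in \eqref{eq:v} and $V=\nb\sigma$ in \eqref{eq:omega}. With $G=D_t\nb f+iS[\nb f]$, the sum is
\[
\ddt\calP=\int\rho\big(v\cdot\operatorname{Re}G+\omega\cdot\operatorname{Im}G-\nu\,\DD v:\nb^2\varphi+F_1\cdot\nb\varphi+F_2\cdot\nb\sigma\big).
\]
Direct differentiation gives $\bar D_t\nb f+i\bar S[\nb f]=\nb Pf-\nb(\bu_j+i\bw_j)\rd_jf$. Hence, by \eqref{eq:diff},
\[
|G-\nb Pf|\lesssim|\nb f|+(|v|+|\omega|+|h|)|\nb^2f|+|h||\nb^3f|.
\]
The claim follows from \eqref{eq:Fbd} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Construction of degenerating wave packets}\label{sec:wp}

\subsection{Statement of the main proposition}
Let $(\bl,\bu)$ be as in Lemma~\ref{lem:bg}, and assume that $0$ is a nondegenerate vacuum point of $\bl_0$. Put $\mathbf Q(t)=\frac\beta2\nb^2\bl(t,x_*(t))$. Let $0<c_1\le\dots\le c_d$ be the eigenvalues of $\mathbf Q(0)$, and let $d'\le d-1$ be the number of them that exceed $c_1$. Fix $N\ge3$. For large $\lmb$, define
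\begin{equation}\label{eq:param}
\begin{gathered}
\gamma=\frac d2-1+\frac1\beta,\qquad r(t)=\lmb^{-2}e^{-2c_1\lmb t},\qquad T=\frac{(N-2)\log\lmb}{2c_1\lmb},\\
r_0=r(0)=\lmb^{-2},\qquad r_1=r(T)=\lmb^{-N},\qquad\eps=\lmb^{-\frac34-\frac{d'}4}r_1^{\gamma+2}.
\end{gathered}
\end{equation}
Note that $\gamma+2>1$. The packet lives in the annulus
\[
\calA(t)=\{x:\ r(t)/3<|x-x_*(t)|<3r(t)\}.
\]
The background density there is comparable to $r^{2/\beta}$, so we use the norm $\nrm F_*=r^{1/\beta}\nrm F_{L^2}$.

\begin{proposition}[Degenerating wave packets]\label{prop:wp}
For all large $\lmb$ there is a smooth function $f=\varphi+i\sigma$ on $[0,T]\times M$, with $\operatorname{supp}f(t)\subset\calA(t)$, that satisfies the following for each $j\ge0$:
\begin{itemize}
\item (initial data)
\begin{equation}\label{eq:wp-init}
\nrm{f(0)}_{C^j}\lesssim_j\lmb^{3j-N-3},\qquad\nrm{\nb\varphi(0)}_*\gtrsim\eps,\qquad\nrm{\nb\sigma(0)}_*\gtrsim\eps;
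\end{equation}
\item (regularity estimates)
\begin{equation}\label{eq:wp-reg}
\nrm{\nb^jf}_*\lesssim_j(\lmb/r)^{j-1}\eps,\qquad\nrm{\nb^jf}_{L^\infty}\lesssim_j\lmb^{1/4}(\lmb/r)^{j-2};
\end{equation}
\item (degeneration) for $T-\lmb^{-1}\le t\le T$,
\begin{equation}\label{eq:wp-deg}
r^{2/\beta}\nrm f_{L^1}\lesssim\lmb^{-1/4}\eps^2;
\end{equation}
\item (error bounds)
\begin{equation}\label{eq:wp-err}
\nrm{\nb^jPf}_*\lesssim_j\lmb^{2/3}(\lmb/r)^{j-1}\eps.
\end{equation}
\end{itemize}
\end{proposition}

\subsection{Renormalization}
Choose orthonormal coordinates in which $\mathbf Q(0)=\operatorname{diag}(c_1,\dots,c_d)$. Write $z=x-x_*(t)=e^s\theta$ with $\theta\in\mathbb S^{d-1}$. When $d=1$, the sphere consists of two points and all angular derivatives below are zero. By Lemma~\ref{lem:bg} and Taylor's formula,
\[
a(\bl)=z\cdot\mathbf Q(t)z+O(|z|^3),\quad \bw=\tfrac2\beta\mathbf Q(t)z+O(|z|^2),\quad \bu-\dot x_*=\mathbf U(t)z+O(|z|^2),
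\]
where $\mathbf U(t)$ is the Jacobian matrix of $\bu$ at $x_*(t)$. Recall that $|z|^2\Delta=\rd_s^2+(d-2)\rd_s+\Delta_\theta$. Set $Q(t,\theta)=\theta\cdot\mathbf Q(t)\theta$ and $U(t,\theta)=\theta\cdot\mathbf U(t)\theta$. In the coordinates $(t,s,\theta)$,
\begin{equation}\label{eq:Pren}
P=\rd_t+U\rd_s+iQ\big(\rd_s^2+2\gamma\rd_s+\Delta_\theta\big)+Y\cdot\nb_\theta+P_1.
\end{equation}
Here $Y(t,\theta)$ is a smooth complex vector field. The operator $P_1$ has order two in $(s,\theta)$, and its coefficients are $O(e^s)$ together with all their $(s,\theta)$-derivatives.

\subsection{A Gaussian beam ansatz}
Let
\[
\kappa_j=(c_j/c_1-1)^{1/2},\qquad\kappa=\sum_j\kappa_j,\qquad q_1(\theta)=\sum_j\kappa_j\theta_j^2,\qquad q_2(\theta)=\sum_j\kappa_j^2\theta_j^2.
\]
Then
\begin{equation}\label{eq:Q}
Q=c_1+c_1q_2+Q_1,\qquad Q_1(t,\theta):=Q(t,\theta)-Q(0,\theta)=O(t).
\end{equation}
On the sphere, $|\nb_\theta q_1|^2=4(q_2-q_1^2)$ and $\Delta_\theta q_1=2\kappa-2dq_1$. Therefore $\Gamma=e^{-\lmb q_1/2}$ satisfies
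\begin{equation}\label{eq:Gamma}
\Delta_\theta\Gamma=\big(\lmb^2q_2-\kappa\lmb-(\lmb q_1)^2+d\lmb q_1\big)\Gamma.
\end{equation}
If $d'>0$, then $q_1$ is comparable to the squared distance from a great subsphere of codimension $d'$; otherwise $q_1=0$. In both cases
\begin{equation}\label{eq:gauss}
\int_{\mathbb S^{d-1}}e^{-c\lmb q_1}\,d\theta\simeq_c\lmb^{-d'/2}\qquad(c>0).
\end{equation}

Fix a nonzero real $\chi\in C_c^\infty(-1,1)$. We define
\begin{equation}\label{eq:f}
f=A(t)\,\chi(s-\log r(t))\,\Gamma(\theta)\,\exp i\big(\lmb s+c_1(\lmb^2+\kappa\lmb)t+\Theta(t,\theta)\big),
\end{equation}
where
\[
A(t)=\lmb^{-7/4}r_1^{\gamma+2}r(t)^{-\gamma},\qquad\Theta(t,\theta)=\int_0^t(\lmb^2Q_1-\lmb U)(t',\theta)\,dt'.
\]
For $t\le T$, the function $\Theta$ and all its angular derivatives are $O(\log^2\lmb)$.

\subsection{Proof of Proposition~\ref{prop:wp}}
Put $\zeta_j=(\lmb\kappa_j)^{1/2}\theta_j$. Then $\Gamma=e^{-|\zeta|^2/2}$, and both $\lmb q_1$ and $\lmb q_2$ are fixed polynomials in $\zeta$. We say that a function has \emph{size} $\Lambda$ if it is a finite sum of terms $b\,\Pi(\zeta)\tilde f$ of the following kind: $\Pi$ is a fixed polynomial, $\tilde f$ is \eqref{eq:f} with $\chi$ possibly replaced by one of its derivatives, and $b$ is $O(\Lambda)$ on $\calA(t)$ together with all its $(s,\theta)$-derivatives.

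Every $\zeta$-derivative of $\Pi(\zeta)e^{-|\zeta|^2/2}$ is $O(e^{-|\zeta|^2/4})$. Hence each $(s,\theta)$-derivative costs at most a factor $\lmb$, and each $x$-derivative at most $\lmb/r$. A function $F$ of size $\Lambda$ therefore obeys
\begin{equation}\label{eq:pointwise}
|\nb^jF|\lesssim_j\Lambda A(\lmb/r)^je^{-\lmb q_1/4}.
\end{equation}
Since $d+2/\beta=2\gamma+2$, the definitions give
\begin{equation}\label{eq:A}
A^2(\lmb/r)^2r^{d+2/\beta}\lmb^{-d'/2}=\eps^2,\qquad A(\lmb/r)^2=\lmb^{1/4}(r_1/r)^{\gamma+2}\le\lmb^{1/4}.
\end{equation}

\smallskip\noindent\emph{Regularity, degeneration and initial data.}
The function $f$ has size $1$, so \eqref{eq:wp-reg} follows from \eqref{eq:gauss}, \eqref{eq:pointwise} and \eqref{eq:A}. The same three facts give
\[
r^{2/\beta}\nrm f_{L^1}\lesssim Ar^{d+2/\beta}\lmb^{-d'/2}=\lmb^{-1/4}(r/r_1)^{\gamma+2}\eps^2.
\]
This proves \eqref{eq:wp-deg}, because $r\simeq r_1$ on $[T-\lmb^{-1},T]$. Next, $A(0)\le\lmb^{-7/4}r_0r_1\le\lmb^{-N-3}$ and $\lmb/r_0=\lmb^3$, which yields the first bound in \eqref{eq:wp-init}. At $t=0$, the real and imaginary parts of $\rd_sf$ are
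\[
A\Gamma\big(-\lmb\chi\sin\lmb s+O(1)\big)\qquad\text{and}\qquad A\Gamma\big(\lmb\chi\cos\lmb s+O(1)\big).
\]
The lower bounds in \eqref{eq:wp-init} follow by integrating their squares, using \eqref{eq:gauss} and \eqref{eq:A}.

\smallskip\noindent\emph{Error bounds.}
It suffices to show that $Pf$ has size $\lmb^{2/3}$. Write $\equiv$ for equality modulo functions of that size, and let $f^\sharp$ be $f$ with $\chi$ replaced by $\chi'$.

Derivatives of $f$ in $(s,\theta)$ of order at most two have size $\lmb^2$, and $e^s\lesssim\lmb^{-2}$ on $\calA(t)$. Thus $P_1f\equiv0$. Since $\nb_\theta\Gamma=-\lmb^{1/2}\sum_j\kappa_j^{1/2}\zeta_j(\nb_\theta\theta_j)\Gamma$, the term $Y\cdot\nb_\theta f$ has size $\lmb^{1/2}$. For the same reason, the terms of $\Delta_\theta f$ in which $\Theta$ is differentiated have size $\lmb^{1/2}\log^2\lmb$. By \eqref{eq:Gamma},
\[
(\rd_s^2+2\gamma\rd_s+\Delta_\theta)f\equiv-\lmb^2f+\Big[(\lmb^2q_2-\kappa\lmb+2i\gamma\lmb)f+2i\lmb f^\sharp\Big].
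\]
The bracket has size $\lmb$. By \eqref{eq:Q}, its product with $Q-c_1$ has size $\log\lmb$. When we multiply by $iQ$, the two terms $\pm ic_1\lmb^2q_2f$ cancel, and we are left with
\[
iQ(\rd_s^2+2\gamma\rd_s+\Delta_\theta)f\equiv-i(c_1\lmb^2+c_1\kappa\lmb+\lmb^2Q_1)f-2\gamma c_1\lmb f-2c_1\lmb f^\sharp.
\]
On the other hand, $U\rd_sf\equiv i\lmb Uf$ and
\[
\rd_tf=i(c_1\lmb^2+c_1\kappa\lmb+\lmb^2Q_1-\lmb U)f+2\gamma c_1\lmb f+2c_1\lmb f^\sharp.
\]
These three expressions add up to zero. By \eqref{eq:Pren} we have $Pf\equiv0$, and \eqref{eq:wp-err} follows. \qed

\section{Proof of the nonlinear illposedness results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:growth}}
We may assume that $x_0=0$.

\medskip\noindent\emph{(i) choice of initial data and contradiction hypothesis}

\smallskip
Take $N=3k+3$ and an integer $J>1+d+N(\gamma+2)$, so that $T^J\le\eps$ for large $\lmb$. Let $(\bl,\bu)$ be given by Lemma~\ref{lem:bg} and $f$ by Proposition~\ref{prop:wp}. Set
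\[
\varphi_0=\varphi(0),\qquad\sigma_0=\sigma(0),\qquad\delta_0=\lmb^{-1}r_1^2\eps.
\]
For large $\lmb$ we have $T<\min\{\delta,t_0,1\}$, and $\varphi_0,\sigma_0$ have the required support and $C^k$ bound by \eqref{eq:wp-init}. On $\calA(0)$ we have $\bl_0\simeq r_0^2$ and $|\sigma_0|\lesssim\lmb^{-7/4}r_0^2$, so $\bl_0+\sigma_0\ge0$.

Let $(\ell_0,u_0)$ be as in the theorem, and suppose that it has a Lipschitz solution on $[0,\delta]$ with $\nrm{\nb u}_{L^\infty}\le n$. We derive a contradiction for large $\lmb$. All estimates are uniform over such data and solutions.

Fix $\varrho\in C_b^\infty(M)$ with $\varrho(y)=|y|^2$ near $0$ and $\varrho(y)\simeq\min\{\operatorname{dist}(y,0)^2,1\}$. Since $\delta_0=o(r_1^2)$,
\begin{equation}\label{eq:l0}
\ell_0\lesssim\varrho+r_1^2\ \text{ on }M,\qquad\ell_0(y)\simeq|y|^2\ \text{ for }r_1/6\le|y|\le6r_0.
\end{equation}
In particular, $\rho_0\simeq r_0^{2/\beta}$ on $\calA(0)$. Define
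\[
m(t,x)=\big(\varrho(x-x_*(t))+r_1^2\big)^{-1}.
\]
Up to an error $\delta_0$ in $C^1$, the pair $(h,v)(0)$ equals $(\sigma_0,0)$ or $(0,\nb\varphi_0)$. In either case, \eqref{eq:wp-init}, \eqref{eq:wp-reg} and the bound on the mass give
\begin{equation}\label{eq:initial}
\calE(0)\lesssim\eps^2,\qquad\nrm{m^{1/2}h(0)}\lesssim\lmb^{-1}\eps,\qquad\calP(0)\gtrsim\eps^2.
\end{equation}
By Proposition~\ref{prop:rel},
\begin{equation}\label{eq:E}
\operatorname*{ess\,sup}_{[0,T]}\calE+\int_0^T\nrm{\nu^{1/2}\DD v}^2\lesssim\eps^2.
\end{equation}

\medskip\noindent\emph{(ii) location of the vacuum}

\smallskip
We compare the flows $X$ and $\bar X$, lifted to $\R^d$ if $M=\T^d$. We have $|\rd_t(X-\bar X)|\lesssim|v(t,X)|+|X-\bar X|$, and the norm of $v(t,X)$ in $L^2(\rho_0\,dy)$ equals $\nrm{v(t)}$. Hence \eqref{eq:E} gives
\[
\nrm{X(t)-\bar X(t)}_{L^2(\rho_0\,dy)}\lesssim T\eps=o(r_1^{\gamma+2})\qquad(t\le T).
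\]
By \eqref{eq:l0}, the annulus $\{r_1\le|y|\le2r_1\}$ has $\rho_0$-mass comparable to $r_1^{2\gamma+2}$. For each $t$, it therefore contains a point where $|X-\bar X|=o(r_1)$. Both flows have gradient $I+O(T)$, so $X-\bar X$ has Lipschitz constant $o(1)$. It follows that
\[
|X(t,0)-x_*(t)|=o(r_1)\qquad(t\le T).
\]
Thus a point $X(t,y)\in\calA(t)$ has $r(t)/6\le|y|\le6r(t)$. From \eqref{eq:transport} and \eqref{eq:l0} we obtain, almost everywhere,
\begin{equation}\label{eq:compare}
\ell\lesssim m^{-1}\ \text{ on }M,\qquad\ell\simeq\bl\simeq r^2\ \text{ and }\ \rho\simeq r^{2/\beta}\ \text{ on }\calA(t).
\end{equation}
In particular, $\nrm\cdot\simeq\nrm\cdot_*$ for functions supported in $\calA(t)$.

The weight $m$ satisfies \eqref{eq:m}. This follows from \eqref{eq:compare} and the fact that $\bl$, $|\bw|^2$, $|\bu-\dot x_*|^2$ and $|\nb\varrho(x-x_*)|^2$ are all $O(\varrho(x-x_*))$. Lemma~\ref{lem:h}, \eqref{eq:initial} and \eqref{eq:E} now give $\nrm{m^{1/2}h}^2\lesssim(\lmb^{-2}+T)\eps^2$. Since $m\simeq r^{-2}$ on $\calA(t)$,
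\begin{equation}\label{eq:hsmall}
\nrm{r^{-1}h\,\mathbf 1_{\calA(t)}}\lesssim T^{1/2}\eps.
\end{equation}

\medskip\noindent\emph{(iii) application of the generalized energy identity}

\smallskip
We estimate the terms in Proposition~\ref{prop:gei}. By \eqref{eq:wp-reg}, \eqref{eq:wp-err} and \eqref{eq:hsmall},
\[
\nrm{\nb Pf}\lesssim\lmb^{2/3}\eps,\qquad\nrm{\nb f}\lesssim\eps,\qquad\nrm{\nb^2f}_{L^\infty}\lesssim\lmb^{1/4},\qquad\nrm{h\nb^3f}\lesssim T^{1/2}\lmb^{5/4}\eps.
\]
On $\calA(t)$ we have $\nu\lesssim\ell^2\lesssim r^4$, so $\nrm{\nu^{1/2}\nb^2f}\lesssim r\lmb\eps\le\eps$. Using \eqref{eq:E} and $T\simeq\lmb^{-1}\log\lmb$, we get
\[
|\calP(t)-\calP(0)|\lesssim\big(T\lmb^{2/3}+T^{3/2}\lmb^{5/4}+T^{1/2}\big)\eps^2=o(\eps^2).
\]
Together with \eqref{eq:initial}, this shows that
\begin{equation}\label{eq:lower}
\calP(t)\gtrsim\eps^2\qquad\text{for almost every }t\in[0,T].
\end{equation}

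\medskip\noindent\emph{(iv) use of the degeneration and conclusion of the proof}

\smallskip
We show that the average of $\calP$ over $I=[T-\lmb^{-1},T]$ is $o(\eps^2)$. On $\calA(t)$ the density is bounded below. Hence $\rho$ and $h$ belong to $H^1(\calA(t))$, with $\nb\rho=\rho(\bw+\omega)/a(\ell)$ and $\nb h=\omega$. Moreover, $|\bw|\lesssim r$ and $a(\ell)\simeq r^2$ there. For $t\in I$, Proposition~\ref{prop:wp} gives
\begin{equation}\label{eq:list}
\begin{gathered}
\int\rho|f|\lesssim\lmb^{-1/4}\eps^2,\qquad\nrm{r^{-1}f}\lesssim\lmb^{-1}\eps,\qquad\nrm{\nb f}+\nrm{r^{-1}Pf}\lesssim\eps,\\
r^{-2}\nrm f_{L^\infty}+r^{-1}\nrm{\nb f}_{L^\infty}\lesssim\lmb^{-3/4}.
\end{gathered}
\end{equation}

For the kinetic part of $\calP$, we integrate by parts and use $|\dv v|\lesssim1$:
\begin{equation}\label{eq:kin}
\Big|\int\rho v\cdot\nb\varphi\Big|\lesssim\int\rho|f|\big(1+r^{-1}|v|+r^{-2}|v||\omega|\big)=o(\eps^2).
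\end{equation}

For the capillary part, an integration by parts together with \eqref{eq:hsmall} and \eqref{eq:list} gives
\begin{equation}\label{eq:cap}
\Big|\int\rho\omega\cdot\nb\sigma+\int\rho h\Delta\sigma\Big|\lesssim\int\rho\,\frac{|h|}r\,|\nb f|\big(1+r^{-1}|\omega|\big)\lesssim T^{1/2}\eps^2.
\end{equation}
We claim that $\int\rho h\Delta\sigma$ is a time derivative, up to an error $o(\eps^2)$. Let $\bar a=a(\bl)$ and
\[
\calK(t)=\int\rho h\,\frac\varphi{\bar a},\qquad\text{so that}\quad|\calK|\lesssim T^{1/2}\lmb^{-1}\eps^2
\]
by \eqref{eq:hsmall} and \eqref{eq:list}. By \eqref{eq:h}, we have $|D_th|\lesssim r^2+r|v|$ on $\calA(t)$. Therefore
\[
\int\rho|D_th|\frac{|\varphi|}{\bar a}\lesssim\int\rho|f|(1+r^{-1}|v|)=o(\eps^2).
\]
The real part of \eqref{eq:P} reads $\bar D_t\varphi=\bar a\Delta\sigma+\bw\cdot\nb\sigma+\operatorname{Re}Pf$. Since $|\bar D_t\bar a|\lesssim r^2$ and $|\nb\bar a|\lesssim r$ on $\calA(t)$, it follows that
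\[
r\,\big|D_t(\varphi/\bar a)-\Delta\sigma\big|\lesssim|\nb f|+r^{-1}(|Pf|+|f|)+|v|\big(r^{-1}|\nb f|+r^{-2}|f|\big).
\]
The right-hand side is $O(\eps)$ in $L^2(\rho\,dx)$. By \eqref{eq:transport} and \eqref{eq:hsmall}, we conclude that
\begin{equation}\label{eq:Kprime}
\ddt\calK=\int\rho h\Delta\sigma+o(\eps^2).
\end{equation}

Combining \eqref{eq:kin}, \eqref{eq:cap} and \eqref{eq:Kprime}, we obtain
\[
\lmb\int_I\calP\,dt=-\lmb\big(\calK(T)-\calK(T-\lmb^{-1})\big)+o(\eps^2)=o(\eps^2).
\]
For large $\lmb$ this contradicts \eqref{eq:lower}. \qed

\subsection{Proof of Theorem~\ref{thm:unbdd}}
Translate so that $\ell_0(0)=0$, and take $\T=\R/2\pi\mathbb Z$. The function
\begin{equation}\label{eq:morse}
\bl_0=\ell_0+n^{-1}\sum_{j=1}^d(1-\cos x_j)
\end{equation}
has a nondegenerate vacuum point at $0$. Apply Theorem~\ref{thm:growth} to $(\bl_0,u_0)$ with $k=n$ and $\delta=1/n$. In that theorem, increase the parameter $n$ if necessary so that it exceeds the mass of $\bl_0+2$. Then $\ell_0^{(n)}=\bl_0+\sigma_0+\min\{\delta_0/2,1/n\}$ has the stated properties. \qed

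\subsection{Proof of Theorem~\ref{thm:nonex}}
Let $\mathcal X$ be the space in which the variable component of the data is taken. All the resulting data are admissible; in case (c) the mass is finite because $\rho_0\lesssim\ell_0^{1/\beta}$. Let $\mathcal X_n\subseteq\mathcal X$ consist of those elements for which the mass is at most $n$ and there is a Lipschitz solution on $[0,1/n]$ with $\nrm{\nb u}_{L^\infty}\le n$. Every element that has a Lipschitz solution belongs to some $\mathcal X_n$. It suffices to prove that each $\mathcal X_n$ is nowhere dense.

In part (1), functions with a nondegenerate vacuum point are dense in $\mathcal X$. In case (a) this follows from \eqref{eq:morse}. In cases (b) and (c), first approximate $\ell_0$, by a dilation or a cutoff, by a function compactly supported in $B(0,1)$ or in $\R^d$, respectively. Choose $x_0$ in that open set and outside the support. Then add a small positive multiple of $|x-x_0|^2\chi_0(x)$, where $\chi_0\ge0$ is a bump function supported near $x_0$ with $\chi_0(x_0)=1$. In part (2), a nondegenerate vacuum point is given.

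Thus every nonempty open set $\mathcal O\subseteq\mathcal X$ contains an element to which Theorem~\ref{thm:growth} applies. Take $k$ large and $\delta\le1/n$ small. Then $\bl_0+\sigma_0$ in part (1), or $\bu_0+\nb\varphi_0$ in part (2), still belongs to $\mathcal O$. Indeed, the perturbation is supported near $x_0$ and is small in as many derivatives as we wish. It also preserves nonnegativity, the zero at $x_0$ and the curl. By Theorem~\ref{thm:growth}, a neighborhood of this element is disjoint from $\mathcal X_n$. Hence $\mathcal X_n$ is nowhere dense. \qed

\end{document}
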